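\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,bm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{model}{The model}

\newcommand{\md}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Propagation of chaos via a maximal inequality]{Propagation of chaos for the Landau equation via a maximal inequality for Fisher information}
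\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Du's theorem that the microcanonical binary-collision process propagates chaos towards the spatially homogeneous Landau equation for every $\gamma\in[-3,1]$.
A maximal inequality shows that almost every limit path of the empirical measure has Fisher information bounded in time.
For very soft and Coulomb potentials, Hardy's inequality then gives a Gr\"onwall estimate for the Jensen--Shannon divergence between two such paths.
In this range the proof needs no second-order information, no comparison solution, and no earlier theorem on the Landau equation.
It also lowers the required moment from $m>6+3|\gamma|$ to $m=3|\gamma|$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The velocity distribution $f_t$ of a spatially homogeneous, weakly coupled plasma is modelled by the Landau equation
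\begin{equation}\label{eq:Landau}
 \partial_tf_t(v)=\frac12\,\nabla_v\cdot\int_{\R^3}a(v-w)\big(f_t(w)\nabla f_t(v)-f_t(v)\nabla f_t(w)\big)\md w,
\end{equation}
with coefficients
\[
 a(z)=|z|^\gamma\big(|z|^2\Id-z\otimes z\big),\qquad b(z)=\nabla\cdot a(z)=-2|z|^\gamma z,\qquad \gamma\in[-3,1].
\]
Coulomb forces give $\gamma=-3$.
Kac's program \cite{Kac} asks for a derivation of such equations from random binary collisions between many particles.
For very soft potentials, $\gamma<-2$, this became possible after Guillen and Silvestre \cite{GS} proved that \eqref{eq:Landau} does not increase the Fisher information $I(f)=\int|\nabla f|^2/f$.
Du \cite{Du} carried out the program for all $\gamma\in[-3,1]$, starting from the following jump process.

\begin{model}
Fix $N\ge2$ and $h>0$, and let $P_\tau=\ee^{\tau\Delta_{\Sph}}$ be the heat semigroup on the unit sphere.
The \emph{microcanonical binary-collision} (MBC) process $\bm v^N(t)=(v_1^N(t),\dots,v_N^N(t))\in\R^{3N}$ jumps at rate $N/h$.
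A jump acts on a uniformly drawn pair $\{i,j\}$, whose velocities we write as
\begin{equation}\label{eq:pair}
 (v_i,v_j)=\big(\bar v+\tfrac r2e,\ \bar v-\tfrac r2e\big),\qquad r\ge0,\quad e\in\Sph .
\end{equation}
It replaces $e$ by a sample $e'$ from the heat kernel $P_{hr^\gamma}(e,\cdot)$, and keeps $\bar v$, $r$ and the other velocities.
Nothing changes if $r=0$.
Every jump preserves total momentum and energy.
\end{model}

Write $\langle v\rangle=(1+|v|^2)^{1/2}$, $\langle\rho,\varphi\rangle=\int\varphi\md\rho$ and $M_m(\rho)=\int\langle v\rangle^m\md\rho$.
The space $\Pp(\R^3)$ of probability measures carries the weak topology.
A \emph{weak solution} of \eqref{eq:Landau} is a path $f\in C([0,\infty),\Pp(\R^3))$ such that $M_2(f_t)=M_2(f_0)<\infty$, the function $t\mapsto\iint(|a|+|b|)(v-w)\md f_t^{\otimes2}$ is locally integrable, and
\begin{equation}\label{eq:weak}
 \langle f_t-f_0,\varphi\rangle=\int_0^t\!\!\iint\Big[\frac12a(v-w):D^2\varphi(v)+b(v-w)\cdot\nabla\varphi(v)\Big]f_s(\md v)f_s(\md w)\md s
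\end{equation}
for all $t\ge0$ and $\varphi\in C_b^2(\R^3)$.
Our aim is a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $\gamma\in[-3,1]$, and let $f_0$ be a probability density with $I(f_0)+M_m(f_0)<\infty$, where
\[
 m=3|\gamma|\ \text{ for }\gamma\in[-3,-2),\qquad m=2\ \text{ for }\gamma\in[-2,0),\qquad m=4\ \text{ for }\gamma\in[0,1].
\]
Start the MBC process from $f_0^{\otimes N}$, with any steps $h=h_N\to0$.
Denote its law at time $t$ by $F_t^N$, the $k$-particle marginal by $F_t^{k|N}$, and the empirical measure by $\mu_t^N=\frac1N\sum_i\delta_{v_i^N(t)}$.
Then \eqref{eq:Landau} has a weak solution $f$ starting from $f_0$, with $M_2(f_t)=M_2(f_0)$ and $I(f_t)\le I(f_0)$ for all $t\ge0$, such that
\begin{enumerate}
\item $\displaystyle\lim_{N\to\infty}\E\sup_{t\le T}W_2(\mu_t^N,f_t)=0$ for all $T>0$, where $W_2$ is the quadratic Wasserstein distance;
\item $F_t^{k|N}$ has a density and $\displaystyle\lim_{N\to\infty}\|F_t^{k|N}-f_t^{\otimes k}\|_{L^1(\R^{3k})}=0$ for all $k\ge1$ and $t\ge0$.
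\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Du}, except that $m>3(2-\gamma)$ is assumed there when $\gamma<-2$.
In the Coulomb case we need $9$ moments instead of more than $15$.

\begin{remark}[Quoted uniqueness results]\label{rem:quoted}
For $\gamma\ge-2$ we quote the same three theorems as \cite{Du}.
Each says that at most one weak solution starts from $f_0$ within the stated class.
\begin{itemize}
\item $\gamma\in(0,1]$ and $M_4(f_0)<\infty$: solutions for which $M_{2+\gamma}(f_t)$ is locally integrable in $t$ \cite[Theorems~2(a) and~8]{FHe}.
\item $\gamma=0$: all weak solutions \cite{Vil}; see also \cite[Section~1.6]{FHe}.
\item $\gamma\in[-2,0)$: solutions that have a density at each time, and for which $\sup_v\int|v-w|^\gamma f_t(\md w)$ is locally integrable in $t$ \cite[Theorem~1.3]{FGe}.
\end{itemize}
No other result on the Landau equation or on the MBC process is assumed.
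In particular, none is assumed for $\gamma\in[-3,-2)$.
\end{remark}

\subsection{Relation to earlier work}

We group the literature by the part of the argument that it concerns.

\smallskip
\textbf{Particle approximations.}
For diffusive particle systems, propagation of chaos was proved by Carrapatoso \cite{Car} for $\gamma=0$, by Fournier--Guillin \cite{FGi} for $\gamma\in[0,1]$, and by Fournier--Hauray \cite{FHa} for $\gamma\in(-2,0)$.
The very soft and Coulomb cases are due to Feng--Wang \cite{FW25}, who use duality, and to Tabary \cite{Tab1}, who uses compactness and uniqueness.
Feng--Wang \cite{FW26} have since obtained rates in the Coulomb case, for data with a Gaussian upper bound and pointwise bounds on two logarithmic derivatives.

\smallskip
\textbf{Information in the limit.}
The works closest to ours are \cite{Tab1} and \cite{Du}.
Both follow the method of Fournier--Hauray--Mischler \cite{FHM,HM}, which bounds $\E I(\rho_t)$ for a limit $\rho$ of the empirical measures.
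Along a single path this gives only $\int_0^TI(\rho_t)\md t<\infty$.
To go further, both papers keep a second-order term from the dissipation of $I$, pass it to the limit by an infinite-dimensional affinity theorem, and deduce an $L^1_tL^\infty_v$ bound.
They conclude with the uniqueness theorems of \cite{FGe,Fou}.
The proof in \cite{Du} also needs a comparison solution, built from the global existence theorem of \cite{GS} and the smoothing estimate of \cite{Ji}, and a continuation argument for the covariance matrix.

\smallskip
\textbf{Uniqueness.}
Uniqueness under $L^p$ conditions and sufficiently many moments is known from \cite{ChG,ABDL}.
Relative entropy was used by Bogachev--R\"ockner--Shaposhnikov \cite{BRS} to compare Fokker--Planck equations with different diffusion matrices, and by Tabary \cite{Tab2} to prove weak--strong uniqueness for \eqref{eq:Landau}.
Our uniqueness proof is a variant of that computation.
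Its one preparatory estimate, Lemma~\ref{lem:weighted}, follows the weighted-entropy argument of Desvillettes--Golding--Gualdani--Loher \cite[Proposition~7]{DGGL}.

\smallskip
\textbf{Our contribution.}
We replace the second-order theory, the comparison solution and the continuation argument by two estimates: the maximal inequality of Proposition~\ref{prop:max} and the Jensen--Shannon estimate that proves Proposition~\ref{prop:unique}.
To our knowledge both are new.
The monotonicity of $I$ along the particle system is not new.
It is due to \cite{GS} for one pair, and was extended to $N$ particles in \cite{CaG} and to the MBC process in \cite{Du}.
We prove it in full, following the ideas of \cite{GS} with a cruder constant.
Sections~\ref{sec:tight} and~\ref{sec:ident}, and the final passage to $W_2$ and $L^1$, are condensed forms of standard arguments that also appear in \cite{Du}.

\subsection{Proof strategy}

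The empirical measures are tight, and their limits $\rho$ are random weak solutions.
The task is to place almost every such path in a uniqueness class.

We first prove that
\[
 \Prob\Big(\sup_{t\ge0}I(\rho_t)>\lambda\Big)\le\frac{I(f_0)}\lambda .
\]
The proof imitates that of the maximal inequality for nonnegative supermartingales: we stop the particle system when its empirical measure shows Fisher information above $\lambda$.
If the stopping rule is a smooth function of the empirical measure, stopping adds only $O(1/N)$ to the Fisher information of the $N$-particle law.
This is negligible against the total available, which is $NI(f_0)$.

We then show that, for $\gamma<-2$, two weak solutions $f,g$ with bounded Fisher information and the same initial datum coincide.
We compare each of them in relative entropy with the midpoint $(f+g)/2$.
Unlike the relative entropy of $f$ with respect to $g$, this quantity is always finite.
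In its derivative, $|\nabla\log g|^2$ is integrated against $fg/(f+g)\le g$, so no pointwise bound on $g$ or on $\nabla\log g$ is needed.
The singular kernels that occur are $|a|^2$ and $|b|$.
Both are at worst of order $|z|^{-2}$, which is what Hardy's inequality controls.

\smallskip
\emph{Layout of the paper.}
Section~\ref{sec:info} proves monotonicity and the maximal inequality.
Sections~\ref{sec:tight} and~\ref{sec:ident} treat tightness and the limit equation.
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Proposition~\ref{prop:unique}, which is proved in Section~\ref{sec:soft}.
Appendix~\ref{sec:app} contains the proofs of two calculus lemmas.

\section{Fisher information along the MBC process}\label{sec:info}

For a finite nonnegative measure $G$ on $\R^n$, set $I(G)=4\int|\nabla\sqrt G|^2$ if $G$ has a density with $\sqrt G\in H^1$, and $I(G)=\infty$ otherwise.
We use the classical dual formula \cite[Lemma~3.5]{HM}
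\begin{equation}\label{eq:dual}
 I(G)=\sup_{\psi\in C_c^\infty(\R^n;\R^n)}\int\big(2\nabla\cdot\psi-|\psi|^2\big)\md G .
\end{equation}
By truncation and mollification, the supremum over $\psi\in C_b^1$ is the same.
The formula shows that $I$ is weakly lower semicontinuous and that $I(\sum c_kG_k)\le\sum c_kI(G_k)$ for $c_k\ge0$.
For $g\ge0$ on $\R^3$, the inequalities of Hardy and Sobolev applied to $\sqrt g$ give
\begin{equation}\label{eq:Hardy}
 \sup_{\R^3}K*g\le\int g+I(g),\quad\text{where }K(z):=1+|z|^{-2},\qquad\text{and}\qquad\|g\|_{L^3}\le CI(g).
\end{equation}

\subsection{Monotonicity}

The following lemma is a weaker form of the spherical inequality of \cite{GS}.
It is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:sphere}
Let $p$ be smooth, positive and even on $\Sph$, and let $p_s=P_sp$. Then
\[
 \frac{\md}{\md s}\int_{\Sph}\frac{|\nabla p_s|^2}{p_s}\le-\frac{26}3\int_{\Sph}\frac{|\nabla p_s|^2}{p_s}.
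\]
\end{lemma}

Let $Q_{ij}$ be the operator that applies $P_{hr^\gamma}$ in the variable $e$ of \eqref{eq:pair}, and let $Q$ be the average of $Q_{ij}$ over all pairs.
The heat kernel is symmetric, so $Q$ is symmetric with respect to Lebesgue measure.
The MBC process therefore carries a density $G$ to the density
\[
 \mathcal T_tG=\ee^{-Nt/h}\sum_{n\ge0}\frac{(Nt/h)^n}{n!}\,Q^nG .
\]
Both $Q$ and $\mathcal T_t$ preserve mass and exchangeability, that is, invariance under permutations of the particles.

\begin{proposition}\label{prop:mono}
If $G\in L^1(\R^{3N})$ is nonnegative and exchangeable, then $I(\mathcal T_tG)\le I(G)$ for all $t\ge0$.
In particular,
\begin{equation}\label{eq:one}
 \int\frac{|\nabla_{v_i}F_t^N|^2}{F_t^N}=\frac1NI(F_t^N)\le I(f_0)\qquad(1\le i\le N).
\end{equation}
\end{proposition}

\begin{proof}
By convexity it suffices to show $I(Q_{12}G)\le I(G)$ when $I(G)<\infty$ and $G$ is symmetric in $v_1,v_2$.
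Take orthonormal coordinates $(y,z)$ on $\R^{3N}$ with $z=(v_1-v_2)/\sqrt2=\varrho e$.
Then $G$ is even in $z$, and
\begin{equation}\label{eq:polar}
 |\nabla G|^2=|\nabla_yG|^2+\varrho^{-2}\big(|\varrho\partial_\varrho G|^2+|\nabla_eG|^2\big).
\end{equation}
Since $\{z=0\}$ has codimension three, $\sqrt G$ is an $H^1$ limit of functions in $C_c^\infty(\{z\ne0\})$ that are even in $z$.
Now $Q_{12}$ is continuous on $L^1$ and $I$ is lower semicontinuous, so we may assume that $G$ is the square of such a function.

Fix $y$, $\varrho$ and $\varepsilon>0$, and set $p=G(y,\varrho\,\cdot)+\varepsilon$ on $\Sph$.
For a smooth function $q$ on $\Sph$ and $\kappa\in\R$, put
\[
 p_s=P_sp,\qquad q_s=P_sq+\kappa s\Delta p_s,\qquad \xi=q_s/p_s .
\]
Then $\partial_sq_s=\Delta q_s+\kappa\Delta p_s$, and integration by parts on $\Sph$ gives
\begin{equation}\label{eq:q}
 \frac{\md}{\md s}\int\frac{q_s^2}{p_s}=-2\int p_s|\nabla\xi|^2-2\kappa\int\nabla\xi\cdot\nabla p_s\le\frac{\kappa^2}2\int\frac{|\nabla p_s|^2}{p_s}.
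\end{equation}
At the time $\tau=h(\sqrt2\varrho)^\gamma$ we have $p_\tau=Q_{12}G+\varepsilon$.
We make two choices of $(q,\kappa)$.
\begin{itemize}
\item If $q=\partial_{y_k}G$ and $\kappa=0$, then $q_\tau=\partial_{y_k}Q_{12}G$, and $\int q_s^2/p_s$ is nonincreasing.
\item If $q=\varrho\partial_\varrho G$ and $\kappa=\gamma$, then $q_\tau=\varrho\partial_\varrho Q_{12}G$, because $\varrho\partial_\varrho\tau=\gamma\tau$.
Since $\gamma^2/2\le26/3$, Lemma~\ref{lem:sphere} and \eqref{eq:q} show that $\int(q_s^2+|\nabla p_s|^2)/p_s$ is nonincreasing.
\end{itemize}
Compare $s=\tau$ with $s=0$, add the terms according to \eqref{eq:polar}, and integrate against $\varrho^2\md\varrho\md y$:
\[
 \int\frac{|\nabla Q_{12}G|^2}{Q_{12}G+\varepsilon}\le\int\frac{|\nabla G|^2}{G+\varepsilon}\le I(G).
\]
Let $\varepsilon\downarrow0$.
Finally, \eqref{eq:one} follows from $I(f_0^{\otimes N})=NI(f_0)$.
\end{proof}

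\subsection{A maximal inequality for empirical limits}

From here to the end of Section~\ref{sec:main}, the hypotheses of Theorem~\ref{thm:main} are in force.
An \emph{empirical limit} is a process $\rho$ with continuous paths that is the limit in law of a subsequence of $(\mu^N)$ in the Skorokhod space $D([0,\infty),\Pp(\R^3))$.

\begin{proposition}\label{prop:max}
Every empirical limit satisfies
\[
 \Prob\Big(\sup_{t\ge0}I(\rho_t)>\lambda\Big)\le\frac{I(f_0)}\lambda\qquad(\lambda>0).
\]
In particular, $\sup_{t\ge0}I(\rho_t)<\infty$ almost surely.
\end{proposition}

\begin{proof}
Fix times $0=t_0\le t_1\le\dots\le t_n$ and fields $\psi_1,\dots,\psi_n\in C_c^\infty(\R^3;\R^3)$.
Set
\[
 \varphi_k=2\nabla\cdot\psi_k-|\psi_k|^2,\qquad X_k(\bm v)=\frac1N\sum_{i=1}^N\varphi_k(v_i).
\]
Testing \eqref{eq:dual} with the field $(\psi_k(v_1),\dots,\psi_k(v_N))$ gives
\begin{equation}\label{eq:test}
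 I(G)\ge N\int X_kG\qquad\text{for every nonnegative }G\in L^1(\R^{3N}).
\end{equation}
Fix $0<\lambda'<\lambda$ and a smooth $\theta:\R\to[0,\pi/2]$ that equals $0$ on $(-\infty,\lambda']$ and $\pi/2$ on $[\lambda,\infty)$.
The functions $\Theta_k=\theta(X_k)$ are exchangeable, and $|\nabla\Theta_k|^2\le C/N$ with $C$ independent of $N$.

At time $t_k$ we stop the process with probability $\sin^2\Theta_k$.
The stopped part $S_k$ and the remaining part $R_k$ of the law are defined by $R_0=f_0^{\otimes N}$ and
\[
 G_k=\mathcal T_{t_k-t_{k-1}}R_{k-1},\qquad S_k=G_k\sin^2\Theta_k,\qquad R_k=G_k\cos^2\Theta_k .
\]
All these functions are exchangeable.
The product rule gives
\[
 |\nabla\sqrt{S_k}|^2+|\nabla\sqrt{R_k}|^2=|\nabla\sqrt{G_k}|^2+|\nabla\Theta_k|^2G_k ,
\]
which is the IMS localization formula \cite[Section~3.1]{CFKS}.
Hence, by Proposition~\ref{prop:mono},
\[
 I(S_k)+I(R_k)\le I(G_k)+\frac{4C}N\le I(R_{k-1})+\frac{4C}N .
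\]
Since $X_k\ge\lambda'$ wherever $S_k>0$, \eqref{eq:test} gives $I(S_k)\ge N\lambda'\int S_k$.
Summing over $k$, we obtain
\[
 N\lambda'\sum_{k=1}^n\int S_k\le NI(f_0)+\frac{4Cn}N .
\]
On the other hand, by the Markov property,
\[
 \sum_{k=1}^n\int S_k=1-\int R_n=1-\E\prod_{k=1}^n\cos^2\Theta_k\big(\bm v^N(t_k)\big)\ge\Prob\Big(\max_{k\le n}\langle\mu_{t_k}^N,\varphi_k\rangle>\lambda\Big).
\]
Because $\rho$ is continuous, finite-dimensional distributions converge along the subsequence.
Letting $N\to\infty$ and then $\lambda'\uparrow\lambda$ yields
\[
 \Prob\Big(\max_{k\le n}\langle\rho_{t_k},\varphi_k\rangle>\lambda\Big)\le\frac{I(f_0)}\lambda .
\]
By \eqref{eq:dual} and the continuity of $\rho$, the quantity $\sup_tI(\rho_t)$ is the supremum of $\langle\rho_t,2\nabla\cdot\psi-|\psi|^2\rangle$ over rational $t$ and over $\psi$ in a countable $C^1$-dense subset of $C_c^\infty$.
The last bound holds for every finite set of such pairs $(t,\psi)$, so it holds for all of them together.
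\end{proof}

\section{Tightness}\label{sec:tight}

One weight controls both the diagonal and large velocities.
Let $\ell=2$ if $\gamma<0$ and $\ell=4$ if $\gamma\ge0$, and set
\[
 V(v,w)=|v-w|^{-2}+\langle v\rangle^\ell+\langle w\rangle^\ell,\qquad \beta=\max\Big\{\frac12,\frac{\gamma+2}\ell\Big\}<1 .
\]
The sublevel sets of $V$ are compact subsets of $\{v\ne w\}$, and $|v-w|^{\gamma+2}\le CV^\beta$.
We also set
\[
 \nu_t^N=\frac1{N(N-1)}\sum_{i\ne j}\delta_{(v_i^N(t),v_j^N(t))},\qquad \Omega_N=\big\{M_2(\mu_0^N)\le M_2(f_0)+1\big\}.
\]
The law of large numbers gives $\Prob(\Omega_N)\to1$.
Recall that $M_2(\mu_t^N)$ does not depend on $t$.

Write a pair $(v,w)$ in the coordinates \eqref{eq:pair}, and let $P_\tau$ act on $e$.
The generator of the process maps the observable $\langle\mu^N,\varphi\rangle$ to $\langle\nu^N,H_\varphi^h\rangle$, where
\[
 H_\varphi^h(v,w)=h^{-1}(P_{hr^\gamma}-\Id)\big[\varphi(v)+\varphi(w)\big].
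\]
For $\varphi\in C^2$, differentiation in $e$ shows that $r^\gamma\Delta_{\Sph}[\varphi(v)+\varphi(w)]$ equals
\[
 H_\varphi(v,w):=\frac14a(v-w):\big(D^2\varphi(v)+D^2\varphi(w)\big)+\frac12b(v-w)\cdot\big(\nabla\varphi(v)-\nabla\varphi(w)\big).
\]
This is the integrand of \eqref{eq:weak}, symmetrized in $v,w$.
It follows that $H_\varphi^h=h^{-1}\int_0^hP_{sr^\gamma}H_\varphi\md s$, and therefore
\begin{equation}\label{eq:H}
\begin{gathered}
 |H_\varphi|+|H_\varphi^h|\le C\|D^2\varphi\|_\infty\,r^{\gamma+2}\le C\|D^2\varphi\|_\infty V^\beta,\\
 H_\varphi^h\to H_\varphi\ \text{ locally uniformly on }\{v\ne w\}\text{ as }h\to0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:V}
For every $T>0$, we have $\sup_N\sup_{t\le T}\E[\one_{\Omega_N}\langle\nu_t^N,V\rangle]<\infty$.
\end{lemma}

\begin{proof}
Hardy's inequality in the variable $v_i$, together with \eqref{eq:one}, gives $\E|v_i^N(t)-v_j^N(t)|^{-2}\le I(f_0)$.
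If $\ell=2$, conservation of energy completes the proof.

Let $\gamma\in[0,1]$ and $\varphi=\langle v\rangle^4$.
With $p=|v|^2|w|^2$, the sum $\varphi(v)+\varphi(w)+2p$ is a function of $|v|^2+|w|^2$, so it does not depend on $e$.
Moreover, $p=(|\bar v|^2+r^2/4)^2-r^2(\bar v\cdot e)^2$ differs from its spherical mean $\bar p\ge0$ by a spherical harmonic of degree two.
Thus
\[
 H_\varphi^h=\frac2h\big(1-\ee^{-6hr^\gamma}\big)(p-\bar p)\le12r^\gamma p\le12\big(\langle v\rangle^2+\langle w\rangle^2\big)\langle v\rangle^2\langle w\rangle^2,
\]
and $\langle\nu^N,H_\varphi^h\rangle\le48M_2(\mu^N)M_4(\mu^N)$.
On $\Omega_N$ the process stays in a bounded subset of $\R^{3N}$, so Dynkin's formula applies.
Gr\"onwall's lemma gives $\E[\one_{\Omega_N}M_4(\mu_t^N)]\le\ee^{Ct}M_4(f_0)$.
\end{proof}

\begin{proposition}\label{prop:tight}
For $\varphi\in C_c^\infty(\R^3)$ and $T>0$,
\begin{equation}\label{eq:mart}
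 \langle\mu_t^N-\mu_0^N,\varphi\rangle=\int_0^t\langle\nu_s^N,H_\varphi^h\rangle\md s+Z_t^N,\qquad \E\Big[\one_{\Omega_N}\sup_{t\le T}|Z_t^N|^2\Big]\le\frac{C_{\varphi,T}}N .
\end{equation}
The sequence $(\mu^N)$ is tight in $D([0,\infty),\Pp(\R^3))$, and all its limits have continuous paths.
\end{proposition}

\begin{proof}
The process $Z^N$ defined by \eqref{eq:mart} is a martingale, and $\Omega_N$ is determined at time $0$.
Jumps occur at rate $N/h$ and change $Z^N$ by at most $\|\nabla\varphi\|_\infty r|e'-e|/N$.
The mean of $|e'-e|^2$ is $2(1-\ee^{-2hr^\gamma})\le4hr^\gamma$.
Hence the predictable quadratic variation of $Z^N$ at time $T$ is at most $C_\varphi N^{-1}\int_0^T\langle\nu_t^N,V\rangle\md t$.
Doob's inequality and Lemma~\ref{lem:V} give the bound in \eqref{eq:mart}.

By \eqref{eq:H} and H\"older's inequality, the increment of the drift term over $[t,t']\subset[0,T]$ is at most
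\[
 C_\varphi|t'-t|^{1-\beta}\Big(\int_0^T\langle\nu_s^N,V\rangle\md s\Big)^\beta .
\]
The last factor is bounded in probability, by Lemma~\ref{lem:V}.
So the real processes $\langle\mu^N,\varphi\rangle$ are tight and have continuous limits.
Furthermore, with probability at least $1-M_2(f_0)/R$, the whole path $\mu^N$ lies in the compact set $\{M_2\le R\}$.
By Jakubowski's criterion \cite[Theorems~3.1 and~4.6]{Jak}, compact containment and tightness of $\langle\mu^N,\varphi\rangle$ for all $\varphi\in C_c^\infty$ imply tightness of $\mu^N$.
The limits are continuous because countably many $\varphi$ separate probability measures.
\end{proof}

\section{Identification of the limit}\label{sec:ident}

\begin{proposition}\label{prop:ident}
Almost every path of an empirical limit $\rho$ is a weak solution starting from $f_0$, and $M_\ell(\rho_t)$ is locally integrable in $t$.
\end{proposition}

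\begin{proof}
All limits in $N$ are taken along the subsequence defining $\rho$.
The measures $\nu_t^N$ and $(\mu_t^N)^{\otimes2}$ differ by at most $2/N$ in total variation.
Apply Lemma~\ref{lem:V} to the bounded continuous function $\min\{V,L\}$, and let $N\to\infty$ and then $L\to\infty$.
This gives the first of the two bounds
\begin{equation}\label{eq:limV}
 \sup_{t\le T}\E\langle\rho_t^{\otimes2},V\rangle<\infty\quad(T>0),\qquad \sup_{t\ge0}M_2(\rho_t)\le M_2(f_0)+1\quad\text{a.s.}
\end{equation}
The second holds because $\Prob(\Omega_N)\to1$ and $M_2$ is lower semicontinuous.

Fix $t\ge0$ and $\varphi\in C_c^\infty$, and let $\chi_L=\min\{1,(2-V/L)_+\}$.
The functional
\[
 \mathcal F_L(\eta)=\langle\eta_t-f_0,\varphi\rangle-\int_0^t\langle\eta_s^{\otimes2},\chi_LH_\varphi\rangle\md s
\]
is bounded on the Skorokhod space and continuous at continuous paths.
By \eqref{eq:H},
\[
 (1-\chi_L)\big(|H_\varphi|+|H_\varphi^h|\big)\le CL^{\beta-1}V,\qquad \lim_{h\to0}\|\chi_L(H_\varphi^h-H_\varphi)\|_\infty=0 .
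\]
Therefore \eqref{eq:mart}, Lemma~\ref{lem:V} and the law of large numbers at time $0$ give
\[
 \E|\mathcal F_L(\rho)|=\lim_{N\to\infty}\E\big[\one_{\Omega_N}|\mathcal F_L(\mu^N)|\big]\le CL^{\beta-1}.
\]
Letting $L\to\infty$ and using \eqref{eq:limV}, we find that almost surely
\begin{equation}\label{eq:sym}
 \langle\rho_t-f_0,\varphi\rangle=\int_0^t\langle\rho_s^{\otimes2},H_\varphi\rangle\md s .
\end{equation}

Outside one null set, $\langle\rho_s^{\otimes2},V\rangle$ is locally integrable in $s$, and \eqref{eq:sym} holds for all rational $t$ and all $\varphi$ in a countable $C^2$-dense subset of $C_c^2$.
By continuity and \eqref{eq:H}, it then holds for all $t$ and all $\varphi\in C_c^2$.
Now let $\varphi\in C^2$ have bounded Hessian, and let $\chi\in C_c^\infty$ equal $1$ near the origin.
The Hessians of $\varphi\,\chi(\cdot/R)$ are bounded uniformly in $R\ge1$, so \eqref{eq:sym} extends to $\varphi$ by dominated convergence.
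Since $H_{|v|^2}=0$, energy is conserved.
Finally, $(|a|+|b|)(v-w)\le CV$, so the integrand of \eqref{eq:weak} is integrable and \eqref{eq:weak} follows from \eqref{eq:sym} by symmetry.
\end{proof}

\section{Uniqueness and proof of Theorem~\ref{thm:main}}\label{sec:main}

The next proposition covers the range left out of Remark~\ref{rem:quoted}.
It is proved in Section~\ref{sec:soft}.

\begin{proposition}\label{prop:unique}
Let $\gamma\in[-3,-2)$ and $M_{3|\gamma|}(f_0)<\infty$.
If $f$ and $g$ are weak solutions starting from $f_0$ with $\sup_{t\le T}[I(f_t)+I(g_t)]<\infty$, then $f=g$ on $[0,T]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the weak solutions starting from $f_0$ for which $I(f_t)$ is bounded and $M_\ell(f_t)$ is locally integrable.
There is at most one.
For $\gamma<-2$ this is Proposition~\ref{prop:unique}.
For $\gamma\ge-2$ it is Remark~\ref{rem:quoted}, where for $\gamma\in[-2,0)$ we use $|z|^\gamma\le K(z)$ and \eqref{eq:Hardy}.

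By Proposition~\ref{prop:tight}, every subsequence of $(\mu^N)$ has a further subsequence converging to an empirical limit.
By Propositions~\ref{prop:max} and~\ref{prop:ident}, almost every path of that limit is such a solution.
Hence there is exactly one such solution $f$, and $\mu^N\to f$ in probability.
The convergence is locally uniform in time because $f$ is continuous.
For $\rho=f$ the probability in Proposition~\ref{prop:max} is $0$ or $1$, so it is $0$ for every $\lambda>I(f_0)$.
Thus $I(f_t)\le I(f_0)$ for all $t$.

\emph{Assertion} (1).
Realize all the processes on one probability space.
Any subsequence has a further subsequence along which, almost surely, $\mu^N\to f$ uniformly on $[0,T]$ and $M_2(\mu_0^N)\to M_2(f_0)$.
If $t_N\to t$ in $[0,T]$, then $\mu_{t_N}^N$ and $f_{t_N}$ both converge weakly to $f_t$.
Their second moments converge to that of $f_t$ by conservation of energy, so both converge in $W_2$.
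It follows that $\sup_{t\le T}W_2(\mu_t^N,f_t)\to0$ in probability along the full sequence.
The square of this supremum is at most $2M_2(\mu_0^N)+2M_2(f_0)$, whose mean is $4M_2(f_0)$.
So the supremum is uniformly integrable and tends to $0$ in $L^1$.

\emph{Assertion} (2).
Write $F=F_t^{k|N}$.
By exchangeability, $F$ differs from $\E(\mu_t^N)^{\otimes k}$ by at most $k^2/N$ in total variation, so $F\to f_t^{\otimes k}$ weakly.
Let $\eta_\varepsilon$ be the centred Gaussian density with covariance $\varepsilon^2\Id$.
Then $F*\eta_\varepsilon\to f_t^{\otimes k}*\eta_\varepsilon$ pointwise, and hence in $L^1$ by Scheff\'e's lemma.
By \eqref{eq:one} and the Cauchy--Schwarz inequality,
\[
 \|F-F*\eta_\varepsilon\|_{L^1}\le C_k\varepsilon\|\nabla F\|_{L^1}\le C_k\varepsilon\sqrt{kI(f_0)} .
\]
Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Uniqueness for very soft potentials}\label{sec:soft}

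We now prove Proposition~\ref{prop:unique}.
Put $\alpha=|\gamma|\in(2,3]$.
Constants may depend on $\gamma$, $T$ and the bounds assumed in the proposition, but not on $t\in[0,T]$, which we often omit.
With the operator norm on matrices,
\begin{equation}\label{eq:abK}
 |a|^2\le K,\qquad |a|+|\nabla a|+|b|\le CK .
\end{equation}
Write $\sigma_f=\nabla f/f$, with $\sigma_f=0$ on $\{f=0\}$, and set
\[
 A_f=a*f,\qquad B_f=b*f,\qquad U_f=\tfrac12(A_f\sigma_f-B_f).
\]
By \eqref{eq:Hardy} and \eqref{eq:abK}, the fields $A_f$, $\nabla A_f$ and $B_f=\nabla\cdot A_f$ are bounded by a constant.
As $f_t\in W^{1,1}$, one integration by parts turns \eqref{eq:weak} into
\begin{equation}\label{eq:cont}
 \partial_tf=\nabla\cdot(fU_f),\qquad |U_f|\le C(1+|\sigma_f|),
\end{equation}
where the equation is tested against $C_b^2$ functions.
We also use that, for $n\ge2$ and $x\ge0$,
\begin{equation}\label{eq:log}
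 \langle v\rangle^{n-2}x\log^2x\le\langle v\rangle^nx+C_nx^3+C_n\langle v\rangle^{n-2}\ee^{-\langle v\rangle/2}.
\end{equation}
The three terms cover the cases $|\log x|\le\langle v\rangle$, $\log x>\langle v\rangle$ and $\log x<-\langle v\rangle$.

The first lemma collects two standard bounds; for the second, compare \cite[Proposition~4]{DV}.

\begin{lemma}\label{lem:basic}
There are $C,c>0$ such that, on $[0,T]$,
\[
 \int\big(\langle v\rangle^{3\alpha}+\langle v\rangle^{3\alpha-2}\log^2f\big)f\le C,\qquad A_f(v)\ge c\langle v\rangle^{-\alpha}\Id .
\]
\end{lemma}

\begin{proof}
The function $\varphi=\langle v\rangle^{3\alpha}/(1+\varepsilon\langle v\rangle^{3\alpha})$ lies in $C_b^2$ and satisfies $|\nabla\varphi|+|D^2\varphi|\le C\varphi$ uniformly in $\varepsilon>0$.
Since $A_f$ and $B_f$ are bounded, \eqref{eq:weak} and Gr\"onwall's lemma give $\langle f_t,\varphi\rangle\le\ee^{Ct}M_{3\alpha}(f_0)$.
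Letting $\varepsilon\downarrow0$ bounds $M_{3\alpha}(f_t)$.
The logarithmic term is then bounded by \eqref{eq:log} and the $L^3$ bound in \eqref{eq:Hardy}.

For a unit vector $\xi$ we have $\xi\cdot A_f(v)\xi=\int|v-w|^{-\alpha}|\xi\times(v-w)|^2f(w)\md w$.
The ball $\{|w|\le R\}$ with $R^2=4M_2(f_0)$ has $f$-mass at least $3/4$.
Its intersection with the tube $\{|\xi\times(v-w)|\le\delta\}$ has volume at most $2\pi R\delta^2$.
By the $L^3$ bound, this intersection has $f$-mass at most $1/4$ for some $\delta>0$ independent of $t,v,\xi$.
Hence $\xi\cdot A_f(v)\xi\ge\frac12\delta^2(|v|+R)^{-\alpha}$.
\end{proof}

Both remaining steps use the chain rule for the entropy, which is justified by mollification in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:chain}
Let $p\in C([0,T],\Pp(\R^3))$ solve $\partial_tp=\nabla\cdot(pU)$ against $C_b^2$ test functions.
Assume that $I(p_t)+M_2(p_t)+\int p_t|U_t|^2$ is bounded on $[0,T]$.
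If $\omega\in C_c^1(\R^3)$ or $\omega=1$, then for all $t\le T$,
\begin{equation}\label{eq:chain}
 \int\omega\,(p_t\log p_t-p_0\log p_0)=-\int_0^t\!\!\int pU\cdot\big(\omega\sigma_p+(1+\log p)\nabla\omega\big).
\end{equation}
\end{lemma}

The next estimate compensates for the loss of ellipticity at large velocities.

\begin{lemma}\label{lem:weighted}
The function $J_f(t)=\int\langle v\rangle^\alpha(1+|\sigma_{f_t}|^2)f_t$ is integrable on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\zeta=\langle v\rangle^\alpha\chi(v/R)$, where $R\ge1$ and $\chi\in C_c^\infty(\R^3;[0,1])$ equals $1$ near the origin.
Then $|\nabla\zeta|\le C\langle v\rangle^{\alpha-1}$ uniformly in $R$.
Put $\Lambda=\langle v\rangle^\alpha+\langle v\rangle^{\alpha-1}|\log f|$.
Lemma~\ref{lem:basic} gives $\int\langle v\rangle^\alpha\Lambda^2f\le C$.
By ellipticity, \eqref{eq:cont} and Young's inequality,
\begin{align*}
 U_f\cdot\big(\zeta^2\sigma_f+2(1+\log f)\zeta\nabla\zeta\big)
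 &\ge\frac c2\,\zeta^2\langle v\rangle^{-\alpha}|\sigma_f|^2-C\zeta\Lambda(1+|\sigma_f|)\\
 &\ge\frac c4\,\zeta^2\langle v\rangle^{-\alpha}|\sigma_f|^2-C\langle v\rangle^\alpha\Lambda^2 .
\end{align*}
Apply \eqref{eq:chain} to $f$ with $\omega=\zeta^2$.
Its left side is bounded uniformly in $R$, since $\zeta^2|\log f|\le\langle v\rangle^\alpha\Lambda^2$.
We obtain $\int_0^T\!\int\zeta^2\langle v\rangle^{-\alpha}|\sigma_f|^2f\le C$, and conclude by Fatou's lemma as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
The preceding estimates hold for $g$ as well.
Let
\[
 p=\frac{f+g}2,\qquad d=\frac{(f-g)^2}{f+g},\qquad \mathcal D(t)=\int\big(f\log f+g\log g-2p\log p\big),
\]
where quotients by $f+g$ are set to zero on $\{f+g=0\}$.
Thus $\mathcal D$ is twice the Jensen--Shannon divergence between $f_t$ and $g_t$.
For $|x|\le1$ we have
\[
 x^2\le(1+x)\log(1+x)+(1-x)\log(1-x)\le2\log2 .
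\]
Take $x=(f-g)/(f+g)$ and integrate against $p$.
This gives the known bounds (see \cite{Top})
\begin{equation}\label{eq:JS}
 \frac12\int d\le\mathcal D\le2\log2 .
\end{equation}

The curve $p$ solves $\partial_tp=\nabla\cdot(pU)$, where
\[
 U=\frac{fU_f+gU_g}{f+g},\qquad\text{and likewise}\qquad\sigma_p=\frac{f\sigma_f+g\sigma_g}{f+g}.
\]
By convexity, $p$ satisfies the hypotheses of Lemma~\ref{lem:chain}.
Apply that lemma with $\omega=1$ to $f$, $g$ and $p$.
Since $\mathcal D(0)=0$, we get
\[
 \mathcal D(t)=-\int_0^t\!\!\int\frac{fg}{f+g}\,(U_f-U_g)\cdot(\sigma_f-\sigma_g).
\]
Here
\[
 2(U_f-U_g)=A_f(\sigma_f-\sigma_g)+(A_f-A_g)\sigma_g-(B_f-B_g).
\]
Using $A_f\ge c\langle v\rangle^{-\alpha}\Id$, Young's inequality, and then $fg/(f+g)\le g$, we find
\begin{equation}\label{eq:D}
 \mathcal D(t)\le C\int_0^t\!\!\int\langle v\rangle^\alpha g\,\Big(|A_f-A_g|^2|\sigma_g|^2+|B_f-B_g|^2\Big).
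\end{equation}

Since $|f-g|=\sqrt{d}\,\sqrt{f+g}$, the Cauchy--Schwarz inequality, \eqref{eq:abK} and \eqref{eq:Hardy} give the pointwise bounds
\begin{align*}
 |A_f-A_g|^2&\le\big(K*(f+g)\big)\int d\le C\int d,\\
 |B_f-B_g|^2&\le C\big(K*(f+g)\big)(K*d)\le C\,K*d .
\end{align*}
Apply \eqref{eq:Hardy} once more, now to $\langle v\rangle^\alpha g$, whose mass and Fisher information are at most $CJ_g$:
\[
 \int\langle v\rangle^\alpha g\,(K*d)=\int d\,\big(K*(\langle\cdot\rangle^\alpha g)\big)\le CJ_g\int d .
\]
Inserting these bounds into \eqref{eq:D} and using \eqref{eq:JS}, we arrive at
\[
 \mathcal D(t)\le C\int_0^tJ_g(s)\,\mathcal D(s)\md s .
\]
The function $\mathcal D$ is bounded, and $J_g$ is integrable by Lemma~\ref{lem:weighted}.
Gr\"onwall's lemma gives $\mathcal D=0$, so $f=g$ by \eqref{eq:JS}.
\end{proof}

\appendix

\section{Auxiliary computations}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
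As in \cite{GS}, we compare the Hessians of $\log p_s$ and of $u=\sqrt{p_s}$.
Set
\[
 B=\frac{\nabla u\otimes\nabla u}u,\qquad \phi=\tr B=|B|,\qquad M=\nabla^2u-B=\frac u2\nabla^2\log p_s,
\]
where tensors carry the Hilbert--Schmidt norm.
The sphere has Ricci curvature $1$, so the Bakry--\'Emery identity \cite[Section~5.7]{BGL} reads
\begin{equation}\label{eq:BE}
 \frac{\md}{\md s}\int\frac{|\nabla p_s|^2}{p_s}=-2\int p_s\big(|\nabla^2\log p_s|^2+|\nabla\log p_s|^2\big)=-8\int\big(|M|^2+|\nabla u|^2\big).
\end{equation}
The divergence $\nabla\cdot(\phi\nabla u)=2M:B+\phi\tr M+2\phi^2$ has integral zero.
Subtract it from $|\nabla^2u|^2=|M|^2+2M:B+\phi^2$ and use $(\tr M)^2\le2|M|^2$:
\[
 \int|\nabla^2u|^2=\int\big(|M|^2-\phi\tr M-\phi^2\big)\le\int\Big(|M|^2+\frac14(\tr M)^2\Big)\le\frac32\int|M|^2 .
\]
The function $u$ is even, and on even functions the first nonzero eigenvalue of $-\Delta_{\Sph}$ is $6$.
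Bochner's formula therefore gives
\[
 \int|\nabla^2u|^2=\int(\Delta u)^2-\int|\nabla u|^2\ge5\int|\nabla u|^2 .
\]
Hence $\int|M|^2\ge\frac{10}3\int|\nabla u|^2$.
Insert this into \eqref{eq:BE} and use $4|\nabla u|^2=|\nabla p_s|^2/p_s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
First let $\omega\in C_c^1$.
With a Gaussian mollifier $\eta_\varepsilon$, put $p^\varepsilon=p*\eta_\varepsilon$ and $U^\varepsilon=((pU)*\eta_\varepsilon)/p^\varepsilon$.
The function $p^\varepsilon$ is positive, smooth in $v$ and Lipschitz in $t$, and $\partial_tp^\varepsilon=\nabla\cdot(p^\varepsilon U^\varepsilon)$.
So \eqref{eq:chain} holds for $(p^\varepsilon,U^\varepsilon)$ by the ordinary chain rule.

Fix a time and a field $Y\in L^2(p)$, and set $Y_\varepsilon=((pY)*\eta_\varepsilon)/\sqrt{p^\varepsilon}$.
By the Cauchy--Schwarz inequality,
\[
 |Y_\varepsilon|^2\le(p|Y|^2)*\eta_\varepsilon ,
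\]
and the right side tends to $p|Y|^2$ almost everywhere and in $L^1$.
We have $Y_\varepsilon\to\sqrt p\,Y$ almost everywhere, using this bound on $\{p=0\}$.
By generalized dominated convergence, $Y_\varepsilon\to\sqrt p\,Y$ in $L^2$.
The choices $Y=U$ and $Y=\sigma_p$ give
\[
 \sqrt{p^\varepsilon}\,U^\varepsilon\to\sqrt p\,U,\qquad \sqrt{p^\varepsilon}\,\sigma_{p^\varepsilon}\to\sqrt p\,\sigma_p\qquad\text{in }L^2 .
\]
Also $p^\varepsilon\to p$ in $L^2$, because $p\in L^1\cap L^3$.
Hence $\sqrt{p^\varepsilon}(1+\log p^\varepsilon)\to\sqrt p\,(1+\log p)$ in $L^2_{\mathrm{loc}}$, and $p^\varepsilon\log p^\varepsilon\to p\log p$ in $L^1_{\mathrm{loc}}$.
All the norms involved are bounded uniformly in $\varepsilon$ and in time.
Dominated convergence in time now gives \eqref{eq:chain}.

For $\omega=1$, use the cutoffs $\chi(\cdot/R)$.
By \eqref{eq:log} with $n=2$, the integral $\int p\log^2p$ is bounded on $[0,T]$.
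So the term containing $\nabla\omega$ is $O(1/R)$, and the other terms converge by dominated convergence.
\end{proof}

\end{document}
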